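\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sK}{\mathscr K}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dia}{\mathrm{dia}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hocolim}{\operatorname{Hocolim}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
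\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{construction}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{$t$-Structures on stable derivators via a split telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili proved that a $t$-structure in the base of a strong and stable derivator induces a pointwise $t$-structure in every category of coherent diagrams, whose heart is the category of ordinary diagrams in the original heart. We give a short proof which treats all shapes at once. The truncation of a coherent diagram is the Milnor colimit of one sequence of cones, which splits at every vertex, and the heart is identified using presentations by free diagrams. The same sequence shows, without the use of spectra, that compactly generated $t$-structures are homotopically smashing. The results of those authors on Grothendieck hearts follow.
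\end{abstract}

\noindent\textbf{Key words and phrases:} $t$-structure, derivator, Milnor colimit, Grothendieck category.\\
\textbf{2020 Mathematics Subject Classification:} 18G80, 18N40, 18E10.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A $t$-structure $\bt=(\U,\Sigma\V)$ in a triangulated category $\cD$ singles out an Abelian subcategory $\cH=\U\cap\Sigma\V$, its heart \cite{BBD}. To decide whether $\cH$ is a Grothendieck category, one would like to compute directed colimits in $\cH$ as homotopy colimits in $\cD$. These are available when $\cD$ is the base $\D(\one)$ of a derivator, but they are defined on the categories $\D(I)$ of coherent diagrams and not on the functor categories $\cD^I$. So one first has to answer the following.

\begin{question}
Can a coherent diagram be truncated vertex by vertex, and does a diagram in the heart come from a unique coherent diagram?
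\end{question}

In a stable $\infty$-category the answer is immediate, since truncation is a functor of $\infty$-categories and can be applied to diagrams (see \cite[Sec.\,1.2.1]{Lurie}). In a derivator, truncation is given only as a functor on the base. The positive answer in this setting is the main theorem of Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili \cite{SSV}.

\begin{maintheorem}\label{A}
Let $\D\colon\mathbf{Cat}^{\mathrm{op}}\to\mathbf{CAT}$ be a strong and stable derivator, let $\bt=(\U,\Sigma\V)$ be a $t$-structure in $\D(\one)$ with heart $\cH$, and let $I$ be any small category. Denote by $\U_I$ and $\V_I$ the classes of objects of $\D(I)$ with all their components in $\U$ and in $\V$, respectively. Then:
\begin{enumerate}[\rm(1)]
\item $\bt_I=(\U_I,\Sigma\V_I)$ is a $t$-structure in $\D(I)$;
\item $\dia_I\colon\D(I)\to\D(\one)^I$ restricts to an equivalence from the heart $\cH_I$ of $\bt_I$ to $\cH^I$.
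\end{enumerate}
\end{maintheorem}

The proof in \cite[Sec.\,3--5]{SSV} proceeds by the complexity of the shape. Categories of finite length are handled by induction, categories of countable length by a Milnor colimit, and an arbitrary $I$ by descent along a homotopical epimorphism $\Delta(I)\to I$. These three stages are carried out for morphisms, for objects and for truncation triangles. A similar induction is used for finite directed shapes in \cite{LV}. Later accounts such as \cite[Sec.\,3]{Virili} quote the theorem, and we know of no other proof of it.

\medskip
The proof given here makes no reduction on the shape. Let $F$ be the functor sending a coherent diagram to the family of its components, and let $L$ be its left adjoint. Given $\sX$, take the cone of the natural map $L\tau_\U F\sX\to\sX$, and repeat. The key observation is that, at each vertex and from the first step on, the resulting sequence has the form
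\[
U_1\oplus V\xrightarrow{\ 0\oplus\id\ }U_2\oplus V\xrightarrow{\ 0\oplus\id\ }U_3\oplus V\longrightarrow\cdots,
\]
where $V$ is the truncation in $\V$ of the corresponding component of $\sX$. Its Milnor colimit is therefore $V$, although $\V$ need not be closed under coproducts. This gives both the truncation triangles and the orthogonality in (1). Part (2) then follows by comparing presentations in two Abelian categories. Apart from the derivator axioms and basic facts on $t$-structures, the only input is that $\D$ takes values in triangulated categories and triangulated functors.

\medskip
The closest precedent for our argument is Polishchuk's theorem on induced $t$-structures \cite[Thm.\,2.1.2]{Pol}, where the hypothesis that $FL$ preserves the aisle already appears. That theorem rests on \cite[Thm.\,A.1]{AJS} and concerns aisles generated by a set, which is not assumed in Theorem~\ref{A}. The same hypothesis is used in \cite[Thm.\,3.3]{ZZF} for separable monads, where $F$ is faithful; in our case it usually is not. Iterating cones and passing to the Milnor colimit \cite{BN} is a standard device, see \cite[Appendix]{AJS}, \cite[Sec.\,12]{KN} and the ghost towers of \cite{Chr}. Pointwise split Milnor triangles also occur in \cite{SSV}, where they come from a filtration of the shape. What we add is that the splitting displayed above removes the need for generators and for any filtration. The proof of (2) is the Abelian form of the proof of Beck's monadicity theorem \cite[Sec.\,VI.7]{Mac}.

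\medskip
The same sequence also shortens the proof of the second theorem of \cite{SSV}. Recall that $\bt$ is \emph{homotopically smashing} when $\V$ is closed under directed homotopy colimits.

\begin{maintheorem}\label{B}
Let $\bt$ be a $t$-structure in the base of a strong and stable derivator. If $\bt$ is compactly generated, then it is homotopically smashing. If $\bt$ is homotopically smashing, then its heart has exact directed colimits.
\end{maintheorem}

The first implication is obtained in \cite{SSV} from the action of spectra on stable derivators \cite{CT} and an analysis of directed homotopy colimits of spectra. Here it comes from the five lemma. To cover all the main statements of \cite{SSV}, we also include the next two results. The short argument for them is essentially that of \cite[Sec.\,9]{SSV}.

\begin{maintheorem}\label{C}
Let $\cC$ be a stable combinatorial model category and $\bt=(\U,\Sigma\V)$ a $t$-structure in $\Ho(\cC)$. Suppose that $\V$ is closed under $\lambda$-directed homotopy colimits for some infinite regular cardinal $\lambda$; this holds whenever $\bt$ is generated by a set. Then the heart of $\bt$ has a generator. When $\lambda=\aleph_0$, it is a Grothendieck category.
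\end{maintheorem}

\begin{maincorollary}\label{D}
Compactly generated $t$-structures in the homotopy category of a stable combinatorial model category have Grothendieck hearts.
\end{maincorollary}

Well generated algebraic and topological triangulated categories are homotopy categories of this kind, by \cite[Thm.\,7.2]{Porta} and \cite[Thm.\,4.7 and 5.11]{Heider}. Corollary~\ref{D} has since been extended to all triangulated categories with coproducts by other methods \cite{SS}. No result of \cite{SSV} is used below. In particular, we neither need nor reprove the auxiliary lifting theorem \cite[Thm.\,4.1]{SSV} for diagrams without negative extensions.

\section{Preliminaries and notation}\label{s1}

This section lists the standard facts that we use. Subcategories are full and closed under isomorphisms, and $\cD(X,Y)$ denotes the group of morphisms $X\to Y$ in $\cD$.

\medskip\noindent
\textbf{$t$-Structures.}
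A pair $\bt=(\U,\Sigma\V)$ of subcategories of a triangulated category $\cD$ is a \emph{$t$-structure} if $\cD(\U,\V)=0$, $\Sigma\U\subseteq\U$, and every object $X$ has a \emph{truncation triangle} $U\to X\to V\to\Sigma U$ with $U\in\U$ and $V\in\V$. We write $\tau_\U X=U$. A triangulated functor is \emph{$t$-exact} if it respects both classes $\U$ and $\V$. The following facts are in \cite[Sec.\,1.3]{BBD}.
\begin{itemize}
\item We have $\U={}^\perp\V$, so $\U$ is closed under the coproducts that exist in $\cD$. The map $X\to V$ is a \emph{reflection} onto $\V$: any map from $X$ to an object of $\V$ factors through it uniquely.
\item The heart $\cH=\U\cap\Sigma\V$ is Abelian, and the cohomology functor $H^0\colon\cD\to\cH$ restricts to a left adjoint of the inclusion $\cH\subseteq\U$. In particular, $\cH$ is cocomplete if $\cD$ has coproducts.
\item A $t$-exact functor commutes with truncations and with $H^0$, and restricts to an exact functor between the hearts.
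\end{itemize}
We say that $\bt$ is \emph{generated} by a set $\mathcal S$ if $\V=\{\Sigma^nS: S\in\mathcal S,\ n\geq0\}^\perp$. It is \emph{compactly generated} if $\mathcal S$ can be chosen to consist of compact objects, that is, objects $S$ such that $\cD(S,-)$ preserves coproducts.

\medskip\noindent
\textbf{Derivators.}
Our reference is \cite{Groth}. Let $\D$ be a derivator and put $\cD=\D(\one)$. For $\sX\in\D(I)$, the \emph{underlying diagram} $\dia_I\sX\in\cD^I$ has components $\sX_i=i^*\sX$ and transition maps $\sX_a\colon\sX_i\to\sX_j$, for $a\colon i\to j$ in $I$. We write $\pt\colon I\to\one$ for the projection and $\hocolim_I=\pt_!$. The axioms are as follows.
\begin{enumerate}[(Der.1)]
\item $\D$ takes disjoint unions to products.
\item A morphism of $\D(I)$ is invertible if all its components are.
\item For every $u\colon J\to I$, the functor $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$.
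\item For $\sX\in\D(J)$ and $j\in I$, the canonical map $\hocolim_{u/j}\mathrm{pr}^*\sX\to(u_!\sX)_j$ is invertible, and dually for $u_*$. At the object $(k,\,a\colon u(k)\to j)$ of the slice category $u/j$, this map is the unit $\sX_k\to(u_!\sX)_{u(k)}$ followed by $(u_!\sX)_a$.
\end{enumerate}
By (Der.1) and (Der.3), each $\D(I)$ has coproducts, and homotopy colimits over discrete categories are coproducts. If $\D$ is strong and stable, then each $\D(I)$ is triangulated and the functors $u^*$, $u_!$, $u_*$ are triangulated \cite[Thm.\,4.16 and Coro.\,4.19]{Groth}.

\medskip\noindent
\textbf{Free diagrams.}
Let $\D$ be strong and stable, and let $p\colon|I|\to I$ be the inclusion of the discrete category of objects of $I$. Identifying $\D(|I|)$ with $\cD^{|I|}$ by (Der.1), we put
\begin{equation}\label{FL}
F=p^*\colon\D(I)\longrightarrow\cD^{|I|},\qquad L=p_!\colon\cD^{|I|}\longrightarrow\D(I).
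\end{equation}
Thus $F\sX=(\sX_i)_i$. The functor $F$ preserves coproducts by (Der.3) and reflects zero objects by (Der.2). For a family $A=(A_i)_i$, let $\eta_i\colon A_i\to(LA)_i$ be the components of the unit.

\begin{lemma}\label{free}
For each $j\in I$, the maps $(LA)_a\circ\eta_i$, indexed by all arrows $a\colon i\to j$ with target $j$, give an isomorphism $\coprod_{a\colon i\to j}A_i\cong(LA)_j$. Moreover, for each $M\in\cD^I$ there is a bijection
\[
\cD^I(\dia_I LA,M)\longrightarrow\prod\nolimits_i\cD(A_i,M_i),\qquad\varphi\mapsto(\varphi_i\circ\eta_i)_i.
\]
\end{lemma}
\begin{proof}
The category $p/j$ is discrete, so the first assertion is (Der.4). It shows that $(LA)_b$, for $b\colon j\to k$, maps the summand indexed by $a$ identically to the one indexed by $ba$. Hence a family $(g_i)_i$ has exactly one preimage $\varphi$: the one for which $\varphi_j$ is $M_a\circ g_i$ on the summand indexed by $a\colon i\to j$.
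\end{proof}

\section{Lifting \texorpdfstring{$t$}{t}-structures along adjunctions}\label{s2}

No derivators appear in this section. We fix a triangulated functor $F\colon\cE\to\cD$ between triangulated categories with countable coproducts, and a $t$-structure $(\U,\Sigma\V)$ in $\cD$. We assume that:
\begin{enumerate}[(a)]
\item $F$ preserves countable coproducts, and $FX=0$ implies $X=0$;
\item $F$ has a left adjoint $L$, and $FL(\U)\subseteq\U$.
\end{enumerate}

\begin{construction}\label{tower}
Let $X=X_0\in\cE$. Given $X_n$, take a truncation triangle of $FX_n$, and complete the map $\hat u_n$ adjoint to its first morphism to a triangle in $\cE$:
\[
U_n\xrightarrow{u_n}FX_n\xrightarrow{r_n}V_n\longrightarrow\Sigma U_n,\qquad\quad
LU_n\xrightarrow{\hat u_n}X_n\xrightarrow{f_n}X_{n+1}\longrightarrow\Sigma LU_n.
\]
Let $X_\infty$ be the Milnor colimit of $X_1\to X_2\to\cdots$, defined by a triangle
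\begin{equation}\label{milnor}
\coprod_{n\geq1}X_n\xrightarrow{\ 1-f\ }\coprod_{n\geq1}X_n\longrightarrow X_\infty\longrightarrow\Sigma\coprod_{n\geq1}X_n,
\end{equation}
where $f$ is induced by the $f_n$. We denote by $g$ the composition $X\xrightarrow{f_0}X_1\to X_\infty$.
\end{construction}

\begin{lemma}\label{split}
There is an isomorphism $FX_\infty\cong V_0$ which identifies $Fg$ with $r_0$.
\end{lemma}
\begin{proof}
By (b), the objects $FLU_n$ and $\Sigma FLU_n$ are in $\U$. Hence $\cD(Ff_n,V')$ is bijective for all $V'\in\V$, and so $r_{n+1}\circ Ff_n$ is, like $r_n$, a reflection of $FX_n$ onto $\V$. We may therefore identify all the $V_n$ with $V:=V_0$ in such a way that
\[
r_{n+1}\circ Ff_n=r_n\qquad(n\geq0).
\]

By adjunction, $u_n$ factors through $F\hat u_n$. Thus $Ff_n\circ u_n=0$, and $Ff_n=s_nr_n$ for some $s_n\colon V\to FX_{n+1}$. Now $r_{n+1}s_nr_n=r_n$, and since $r_n$ is a reflection we get $r_{n+1}s_n=\id_V$. So for $n\geq1$ the truncation triangle of $FX_n$ splits: the maps $u_n$ and $s_{n-1}$ identify $FX_n$ with $U_n\oplus V$, and $r_n$ becomes the projection. As $Ff_n\circ u_n=0$ and $Ff_n\circ s_{n-1}=s_n$, we find
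\[
Ff_n=0\oplus\id_V\colon U_n\oplus V\longrightarrow U_{n+1}\oplus V\qquad(n\geq1).
\]

By (a), it follows that $F(1-f)$ is the direct sum of the identity of $\coprod_nU_n$ and the map $1-\mathrm{shift}$ on $\coprod_nV$. The latter is a split monomorphism whose cokernel is the codiagonal $\coprod_nV\to V$. Hence $F$ takes \eqref{milnor} to a split triangle, and $FX_\infty$ is identified with $V$ so that $FX_n\to FX_\infty$ becomes $r_n$ for all $n\geq 1$. In particular, $Fg$ becomes $r_1\circ Ff_0=r_0$.
\end{proof}

\begin{proposition}\label{lift}
The pair $(F^{-1}\U,\Sigma F^{-1}\V)$ is a $t$-structure in $\cE$.
\end{proposition}
\begin{proof}
Clearly $F^{-1}\U$ is closed under $\Sigma$. Given $X\in\cE$, complete $g$ to a triangle $X'\to X\to X_\infty\to\Sigma X'$. By Lemma~\ref{split}, $FX_\infty\cong V_0\in\V$ and $FX'\cong U_0\in\U$.

It remains to show that every $h\colon X\to Y$ with $FX\in\U$ and $FY\in\V$ is zero. Since $\cE(LU_n,Y)\cong\cD(U_n,FY)=0$, we can extend $h_0=h$ successively to maps $h_n\colon X_n\to Y$ with $h_{n+1}f_n=h_n$. The map $(h_n)_{n\geq1}$ annihilates $1-f$, so $h$ factors through $X_\infty$. But $FX_\infty\cong V_0=0$, whence $X_\infty=0$ by (a).
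\end{proof}

\section{The pointwise \texorpdfstring{$t$}{t}-structure and its heart}\label{s3}

In this section and the next, $\D$ is a strong and stable derivator, $\bt=(\U,\Sigma\V)$ is a $t$-structure in $\cD=\D(\one)$ with heart $\cH$, and $F$ and $L$ are the functors \eqref{FL}.

\begin{proof}[Proof of Theorem~\ref{A}]
(1). Give $\cD^{|I|}$ the componentwise $t$-structure. Condition (a) of Section~\ref{s2} was noted after \eqref{FL}. Condition (b) holds by Lemma~\ref{free}, because $\U$ is closed under coproducts. So Proposition~\ref{lift} applies.

\smallskip\noindent
(2). The evaluation functors are $t$-exact, so $\dia_I$ restricts to an exact functor $\Phi\colon\cH_I\to\cH^I$, which reflects zero objects. For a family $A=(A_i)_i$ in $\cH$ we have $LA\in\U_I$, and we let
\[
\rho\colon LA\longrightarrow PA:=H^0(LA)
\]
be its reflection onto $\cH_I$. By $t$-exactness, each $\rho_j$ is a reflection onto $\cH$, so $\dia_I(\rho)$ is a reflection onto $\cH^I$. Using the adjunction $L\dashv F$ and Lemma~\ref{free}, respectively, we see that restriction along the maps $\rho_i\eta_i\colon A_i\to(PA)_i$ gives bijections
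\begin{equation}\label{two}
\cH_I(PA,\sY)\cong\prod\nolimits_i\cH(A_i,\sY_i),\qquad
\cH^I(\Phi PA,M)\cong\prod\nolimits_i\cH(A_i,M_i)
\end{equation}
for all $\sY\in\cH_I$ and $M\in\cH^I$. Taking $M=\Phi\sY$, we deduce that $\Phi$ is bijective on morphisms with source $PA$.

Let $\sX\in\cH_I$ and $M\in\cH^I$. Under \eqref{two}, the families of identity maps correspond to morphisms $P((\sX_i)_i)\to\sX$ and $\Phi P((M_i)_i)\to M$. Their components are split epimorphisms, so their cokernels vanish. Repeating this for their kernels, we obtain exact sequences
\[
PB\longrightarrow PA\longrightarrow\sX\longrightarrow0,\qquad\quad
\Phi PB'\xrightarrow{\ d\ }\Phi PA'\longrightarrow M\longrightarrow0.
\]
The first one and the exactness of $\Phi$ present $\cH_I(\sX,\sY)$ and $\cH^I(\Phi\sX,\Phi\sY)$ as the kernels of
\[
\cH_I(PA,\sY)\to\cH_I(PB,\sY)\quad\text{and}\quad\cH^I(\Phi PA,\Phi\sY)\to\cH^I(\Phi PB,\Phi\sY).
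\]
These two maps are identified by $\Phi$, so $\Phi$ is fully faithful. In the second sequence we then have $d=\Phi(d')$ for some $d'$, and $M\cong\Phi(\operatorname{Coker}d')$. Thus $\Phi$ is essentially surjective.
\end{proof}

\section{Compact objects and directed colimits}\label{s4}

We now turn to Theorem~\ref{B}. For $\sX\in\D(I)$, the unit $\sX\to\pt^*\hocolim_I\sX$ gives a cocone $c_i\colon\sX_i\to\hocolim_I\sX$. The first implication of the theorem will follow from Construction~\ref{tower}, applied to a trivial $t$-structure.

\begin{proposition}\label{compact}
Let $C\in\cD$ be compact and let $I$ be a directed set. For every $\sX\in\D(I)$, the map induced by the $c_i$,
\[
\mu_\sX\colon\varinjlim\nolimits_I\cD(C,\sX_i)\longrightarrow\cD(C,\hocolim_I\sX),
\]
is surjective.
\end{proposition}
\begin{proof}
Write $\mu_\sX\colon S(\sX)\to T(\sX)$. The functors $S$ and $T$ are cohomological, $T$ preserves coproducts, and $\mu$ is natural. Let $\mathcal G$ be the class of those $\sK\in\D(I)$ for which $\mu_{\Sigma^k\sK}$ is bijective for all $k\in\mathbb Z$. By the five lemma, $\mathcal G$ is a triangulated subcategory.

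We claim that $\mathcal G$ contains every $LA$. By Lemma~\ref{free}, $(LA)_j=\coprod_{i\leq j}A_i$, with the inclusions as transition maps, so $S(LA)=\bigoplus_i\cD(C,A_i)$. On the other hand, $\hocolim_I\circ L$ is left adjoint to the diagonal functor $F\circ\pt^*$, so $\hocolim_ILA=\coprod_iA_i$, with injections $c_i\eta_i$. Hence $\mu_{LA}$ is the canonical map $\bigoplus_i\cD(C,A_i)\to\cD(C,\coprod_iA_i)$, which is bijective. As $L$ commutes with $\Sigma$, the claim follows.

Apply Construction~\ref{tower} to $\sX$ and to the $t$-structure $(\cD^{|I|},0)$. To avoid confusion with components, write $\sX^n$ for the terms of the sequence. Choose triangles $\sK^n\to\sX\to\sX^n\to\Sigma\sK^n$. By the claim and the octahedral axiom, all the $\sK^n$ are in $\mathcal G$. By Lemma~\ref{split} we have $\sX^\infty=0$, so $1-f$ is invertible and
\[
\varinjlim\nolimits_nT(\sX^n)=\operatorname{Coker}T(1-f)=0.
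\]
Thus any element of $T(\sX)$ vanishes in some $T(\sX^n)$, and so it comes from $T(\sK^n)$. Since $\mu_{\sK^n}$ is surjective, that element is in the image of $\mu_\sX$.
\end{proof}

\begin{remark}
Although we do not need it, $\mu_\sX$ is also injective, which recovers the fact from \cite[Sec.\,6]{SSV} that compact objects are homotopically finitely presented. Indeed, $Ff_0=0$ in the sequence above, so any $x\in S(\sX)$ lifts to some $y\in S(\sK^1)$. If $\mu(x)=0$, then $\mu(y)$ comes from $T(\Sigma^{-1}\sX^1)$, hence from $S(\Sigma^{-1}\sX^1)$ by the proposition. As $\mu_{\sK^1}$ is injective, $y$ itself comes from $S(\Sigma^{-1}\sX^1)$, and so $x=0$.
\end{remark}

\begin{lemma}\label{colim}
Let $I$ be a small category such that $\hocolim_I(\V_I)\subseteq\V$. Then the functor $\colim_I\colon\cH^I\to\cH$ is exact, and
\[
H^0(\hocolim_I\sX)\cong\colim_IH^0(\sX_i)\qquad\text{for all }\sX\in\D(I).
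\]
\end{lemma}
\begin{proof}
The functor $\pt^*$ takes $\V$ into $\V_I$, so by Theorem~\ref{A}(1) its left adjoint $\hocolim_I$ takes $\U_I$ into ${}^\perp\V=\U$. Hence $\hocolim_I$ is $t$-exact, and it restricts to an exact left adjoint of $\pt^*\colon\cH\to\cH_I$. The equivalence of Theorem~\ref{A}(2) turns $\pt^*$ into the constant diagram functor, and therefore it turns this exact left adjoint into $\colim_I$.

For the formula, $t$-exactness gives $H^0(\hocolim_I\sX)\cong\hocolim_IH^0(\sX)\cong\colim_I\dia_IH^0(\sX)$. Finally, $\dia_IH^0(\sX)\cong H^0\circ\dia_I\sX$, because the truncation maps of $\bt_I$ give morphisms of diagrams whose components are truncation maps of $\bt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $\bt$ is compactly generated, then $\V$ is the right orthogonal of a set of compact objects. Let $C$ be one of them, let $I$ be a directed set and let $\sX\in\V_I$. The source of $\mu_\sX$ is zero, so Proposition~\ref{compact} gives $\cD(C,\hocolim_I\sX)=0$. Hence $\hocolim_I\sX\in\V$. The second implication is Lemma~\ref{colim}, applied to all directed sets.
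\end{proof}

\section{Generators of the heart}\label{s5}

In this last section $\cC$ is a stable combinatorial model category. Localizing the categories $\cC^I$ at the pointwise weak equivalences gives a strong and stable derivator with base $\Ho(\cC)$, see \cite{Cis} and \cite{Groth}. The following statements hold for all sufficiently large regular cardinals $\kappa$.
\begin{enumerate}[(M.1)]
\item Up to isomorphism, the $\kappa$-presentable objects of $\cC$ form a set $\mathcal Q$, and every object is a $\kappa$-directed colimit of objects of $\mathcal Q$. Any set of objects given in advance is contained in $\mathcal Q$ for large $\kappa$ \cite[Sec.\,1.B]{AR}.
\item A $\kappa$-directed colimit of weak equivalences is a weak equivalence, and there is a fibrant replacement functor $R$ preserving $\kappa$-directed colimits \cite[Prop.\,2.3]{Dugger}.
\end{enumerate}
For such a $\kappa$ and a $\kappa$-directed set $I$, both $\varinjlim_I\colon\cC^I\to\cC$ and the constant diagram functor preserve weak equivalences. Their adjunction then descends to the localizations, so $\hocolim_I$ is induced by $\varinjlim_I$.

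\begin{proof}[Proof of Theorem~\ref{C}]
Choose $\kappa\geq\lambda$ as above. View $X\in\cH$ as an object of $\cC$, and write $X\cong\varinjlim_IQ$ for a $\kappa$-directed diagram $Q$ in $\mathcal Q$. Since $I$ is also $\lambda$-directed, Lemma~\ref{colim} gives
\[
X\cong H^0(X)\cong H^0(\hocolim_IQ)\cong\varinjlim\nolimits_IH^0(Q_i).
\]
So $X$ is a quotient of a coproduct of objects in the set $H^0(\mathcal Q)$, and the coproduct in $\cH$ of this set is a generator. If $\lambda=\aleph_0$, then $\cH$ also has exact directed colimits, by Theorem~\ref{B}.

Suppose finally that $\bt$ is generated by a set. Then $\V=\mathcal S^\perp$ for a set $\mathcal S$ of cofibrant objects, and we take $\kappa$ as above with $\mathcal S\subseteq\mathcal Q$. Let $Y\in\cC^I$ be a $\kappa$-directed diagram with components in $\V$, and let $S\in\mathcal S$. Every morphism in $\Ho(\cC)$ from $S$ to the fibrant object $R(\varinjlim_IY)\cong\varinjlim_IRY_i$ is represented by a morphism of $\cC$. The latter factors through some $RY_i\in\V$, so the given morphism is zero. Thus $\hocolim_IY\in\V$, and the hypothesis of the theorem holds with $\lambda=\kappa$.
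\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
By Theorem~\ref{B}, we may take $\lambda=\aleph_0$ in Theorem~\ref{C}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BBD82}

\bibitem[AR94]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[AJS03]{AJS} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and M.~J.~Souto Salorio, Construction of $t$-structures and equivalences of derived categories, \emph{Trans. Amer. Math. Soc.} 355 (2003), 2523--2543.

\bibitem[BBD82]{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem[BN93]{BN} M.~B\"okstedt and A.~Neeman, Homotopy limits in triangulated categories, \emph{Compositio Math.} 86 (1993), 209--234.

\bibitem[Chr98]{Chr} J.~D.~Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, \emph{Adv. Math.} 136 (1998), 284--339.

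\bibitem[Cis03]{Cis} D.-C.~Cisinski, Images directes cohomologiques dans les cat\'egories de mod\`eles, \emph{Ann. Math. Blaise Pascal} 10 (2003), 195--244.

\bibitem[CT11]{CT} D.-C.~Cisinski and G.~Tabuada, Non-connective $K$-theory via universal invariants, \emph{Compos. Math.} 147 (2011), 1281--1320.

\bibitem[Dug01]{Dugger} D.~Dugger, Combinatorial model categories have presentations, \emph{Adv. Math.} 164 (2001), 177--201.

\bibitem[Gro13]{Groth} M.~Groth, Derivators, pointed derivators and stable derivators, \emph{Algebr. Geom. Topol.} 13 (2013), 313--374.

\bibitem[Hei07]{Heider} A.~Heider, Two results from Morita theory of stable model categories, preprint, 2007.

\bibitem[KN13]{KN} B.~Keller and P.~Nicol\'as, Weight structures and simple dg modules for positive dg algebras, \emph{Int. Math. Res. Not.} (2013); numbering as in arXiv:1009.5904.

\bibitem[LV17]{LV} F.~Loregian and S.~Virili, Factorization systems on (stable) derivators, arXiv:1705.08565.

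\bibitem[Lur17]{Lurie} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mac98]{Mac} S.~Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem[Pol07]{Pol} A.~Polishchuk, Constant families of $t$-structures on derived categories of coherent sheaves, \emph{Mosc. Math. J.} 7 (2007), 109--134.

\bibitem[Por10]{Porta} M.~Porta, The Popescu--Gabriel theorem for triangulated categories, \emph{Adv. Math.} 225 (2010), 1669--1715.

\bibitem[S\v{S}20]{SS} M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek, $t$-Structures with Grothendieck hearts via functor categories, arXiv:2003.01401.

\bibitem[S\v{S}V17]{SSV} M.~Saor\'in, J.~\v{S}\v{t}ov\'i\v{c}ek and S.~Virili, $t$-Structures on stable derivators and Grothendieck hearts, arXiv:1708.07540.

\bibitem[Vir18]{Virili} S.~Virili, Morita theory for stable derivators, arXiv:1807.01505.

\bibitem[ZZF26]{ZZF} M.~Zhu, Y.~Zheng and X.~Fu, Approximability of triangulated categories under separable extensions, arXiv:2610.27031.

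\end{thebibliography}
\end{document}
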